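\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage[margin=1in]{geometry}

\floatstyle{ruled}
\newfloat{algo}{tbp}{lop}
\floatname{algo}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Proof}{\smallskip\noindent\textit{\textbf{Proof}}\quad}
\newcommand{\Proofof}[1]{\smallskip\noindent\textit{\textbf{Proof of #1:}}\quad}
\newcommand{\QED}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Good}{\mathcal{E}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\expct}[1]{\mathbf{E}\left[#1\right]}

\begin{document}

\title{Parallel Graph Decompositions in\\ Linear Work and Polylogarithmic Depth}
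\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a parallel algorithm that splits an undirected graph into pieces of strong diameter $O(\frac{\log n}{\beta})$ while cutting at most a $\beta$ fraction of its edges. For every $\beta$, its expected work is linear and its expected depth is polylogarithmic in $n$. The same bounds hold with arbitrary edge lengths and edge costs. The linear work algorithm of [Miller, Peng, Xu, SPAA 2013] has depth proportional to $1/\beta$, and the later algorithms that remove this dependence multiply the work by a polylogarithmic factor. We apply random shifts to a graph with sampled shortcuts. These shortcuts need not preserve distances up to a constant, but we show that they cost only a constant factor in the edges cut.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A low diameter decomposition removes a small set of edges from a graph so that the vertices in each remaining piece are close to each other. Such decompositions go back to network synchronization~\cite{Awe85}. They are also the basic step in constructing low stretch trees~\cite{AKPW95,Bar96} and in rounding linear programs for cut problems~\cite{LR99,GVY96}. In most of these uses an edge carries two numbers: a length, which determines distances, and a cost, which is paid when the edge is cut. We work with \textbf{strong diameter} throughout, so the diameter of a piece is measured in the subgraph that it induces.

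\begin{definition}
\label{def:decomp}
Let $G=(V,E)$ be an undirected graph with lengths $\ell_e\ge 0$ and costs $c_e\ge 0$, and let $\vol(G)=\sum_e c_e\ell_e$. A partition of $V$ is a $(\beta,d)$ decomposition if:
\begin{itemize}
\item Every piece has strong diameter at most $d$.
\item The edges joining different pieces have total cost at most $\beta\vol(G)$.
\end{itemize}
\end{definition}

In an unweighted graph all lengths and costs are $1$, and the second condition allows $\beta m$ cut edges. Sequential ball growing achieves $d=O(\frac{\log n}{\beta})$, and expanders show that the factor $\log n$ is needed in general~\cite{LR99,Bar96}.

Building on~\cite{BGKMPT11}, Miller, Peng and Xu~\cite{MPX13} obtained this diameter for unweighted graphs in expected $O(m)$ work and $O(\frac{\log^2 n}{\beta})$ depth. The depth was later reduced to $O(\frac{\log n\log^* n}{\beta})$~\cite{MPVX15}. These algorithms cross each piece by breadth first search, so they lose their parallelism as the pieces grow. Edge lengths cause the same difficulty, and the weighted case was posed as a problem in~\cite{MPX13}.

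A second line of work replaces breadth first search by approximate shortest paths. It reaches polylogarithmic depth for all $\beta$, and it handles lengths. Becker, Emek and Lenzen~\cite{BEL20} obtained the optimal bound for weak diameter. Rozho\v{n}, Elkin, Grunau and Haeupler~\cite{REGH22} obtained strong diameter deterministically, with extra logarithmic factors. Dou, G\"otte, Hillebrandt, Scheideler and Werthmann~\cite{DGHSW24} obtained strong diameter $O(\frac{\log n}{\beta})$. All three take $m\log^{O(1)}n$ work.

We show that the work of the first line of algorithms and the depth of the second can be had together, with no loss in diameter.

\begin{theorem}
\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges, and nonnegative lengths and costs, and let $\beta>0$. A $(\beta,O(\frac{\log n}{\beta}))$ decomposition of $G$ can be computed on a PRAM in expected $O(m+n)$ work and $\log^{O(1)}n$ depth. The output is always correct, and the hidden constants do not depend on $\beta$, the lengths or the costs.
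\end{theorem}

To our knowledge this is new even for unweighted graphs. The exponent in the depth is large, so on unweighted graphs with large $\beta$ the algorithm of~\cite{MPX13} remains preferable. Like the main theorem of~\cite{MPX13}, Theorem~\ref{thm:main} bounds the total cost of the cut. The algorithms of~\cite{MPX13,BEL20,DGHSW24} also bound the probability of cutting each single edge, which we do not.

Section~\ref{sec:overview} explains the ideas and their origins, and Section~\ref{sec:background} lists the results that we use. We prove the guarantees on diameter and cost in Section~\ref{sec:analysis}, and the bounds on work and depth in Section~\ref{sec:implementation}. Section~\ref{sec:conclusion} closes with open questions.

\section{Overview and Related Works}
\label{sec:overview}

Rescale the lengths so that $\beta$ is a constant. Within linear work we can run a constant number of shallow searches over the whole graph. We can also run nearly-linear work algorithms many times on graphs that are smaller by a large polylogarithmic factor. The natural plan is therefore to shrink the graph first. In an unweighted graph one could contract the pieces of a decomposition of polylogarithmic diameter, and then decompose the result. Each of the two levels loses a factor of $\log n$, so this gives diameter $O(\frac{\log^2 n}{\beta})$. Our task is to make the first level lose only a constant. Algorithm~\ref{alg:outline} outlines how.

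\begin{algo}[ht]
\textsc{Decompose}

\underline{Input:} Undirected graph $G$ with lengths and costs.

\underline{Output:} Pieces of strong diameter $O(\log n)$, cutting expected cost $O(\vol(G))$.

\smallskip
Repeat the following phase until no edges remain.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Sample about $m/k$ terminals, where $k$ is polylogarithmic. Cover the vertices near them by small balls, and attach each ball to a nearby terminal.
\item Sample edges on the boundaries of the balls. Explore a neighborhood of each sampled edge, and join the terminals seen there by shortcuts.
\item Pick random shifts. Using the shortcuts, estimate at each vertex the lead of its best center over its second best.
\item Find a cheap cut near a random level set of this lead, and remove the side with the larger leads. Its components become pieces.
\end{enumerate}
\caption{Outline of the Decomposition Algorithm}
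\label{alg:outline}
\end{algo}

The constant loss comes from a tradeoff in step 2. Consider an edge $e$ at distance $r$ from the terminals. About $k$ edges lie within distance $r$ of it. Suppose that $k/\Gamma$ edges lie within a small constant fraction of this distance. We show that the balls of step 1 split $e$ with probability about $\Gamma\ell_e/r$, so contracting them would stretch $e$ by a factor $\Gamma$ on average. On the other hand, the neighborhood of $e$ is then cheaper to explore by the same factor $\Gamma$. Hence linear work suffices to sample the split edges in proportion to their stretched volume, whatever the growth rate of the graph.

At this sampling rate, the edges whose shortcuts would have changed the outcome of step 3 have total stretched volume $O(\vol(G))$. Around all other edges the lead varies slowly, and it can be smoothed into a function whose level sets are cheap. We never compute this function. Its existence shows that a thin slab of the graph contains a cheap cut, and the slab is small enough for an approximate minimum cut algorithm.

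Several ingredients are known. Exponential shifts are from~\cite{MPX13}, and Elkin and Neiman~\cite{EN16} used the lead of the best center to decide which vertices to keep. Clustering a constant fraction of the graph with approximate distances and then repeating is the scheme of~\cite{BEL20,DGHSW24}. The small balls are a variant of random ball carving~\cite{LS93,Bar96,CKR04}, and their sizes are bounded as for the bunches of Thorup and Zwick~\cite{TZ05}. Rounding lengths to make a search shallow follows Klein and Subramanian~\cite{KS97}. The smoothing uses McShane's formula for Lipschitz extension~\cite{McS34}.

Our bound on the missing shortcuts is a sampling lemma in the sense of~\cite{Cla95,KKT95,GW01}. The closest use of such a lemma is by Assadi, Hoppenworth and Sundaresan~\cite{AHS25}, who compute shortest paths in a stream. They combine sampled edges with a spanner that limits the harm done by the other edges, and we do the same. Their algorithm samples single edges and makes polylogarithmically many passes over the graph. Ours samples whole neighborhoods, once per phase.

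\section{Background and Notations}
\label{sec:background}

We use the CRCW PRAM with unit cost arithmetic, including rounding. As in~\cite{MPX13}, uniform and exponential random variables are drawn in constant time. Prefix sums, grouping by key~\cite{GSSB15}, batches of dictionary operations~\cite{GMV91} and connected components~\cite{Gaz91} take expected linear work and polylogarithmic depth. We use three further results.

\begin{fact}[{\cite[Theorem 1.2]{MPX13}} with $\beta=1/2$]
\label{fact:mpx}
A $(\frac12,O(\log n))$ decomposition of an unweighted graph can be found in expected $O(m)$ work and $O(\log^2 n)$ depth.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{RHMGZ23}}]
\label{fact:sssp}
Take an undirected graph with nonnegative, polynomially bounded integer lengths $\ell$, a source, and an accuracy $\nu\in(0,1]$. One can deterministically compute lengths $\ell'$ with $\ell\le\ell'\le(1+\nu)\ell$, along with exact distances and a shortest path tree from the source under $\ell'$, in $m(\frac{\log n}{\nu})^{O(1)}$ work and $(\frac{\log n}{\nu})^{O(1)}$ depth.
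\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{AKLPWWZ24}}]
\label{fact:cut}
In an undirected graph with polynomially bounded integer capacities, a $2$-approximate minimum $s$--$t$ cut can be found with high probability in $m\log^{O(1)}n$ work and $\log^{O(1)}n$ depth.
\end{fact}

From now on $n$ is the number of vertices of the original input, which we may assume to exceed a large constant. Before calling Fact~\ref{fact:sssp} or~\ref{fact:cut} on a smaller graph, we merge parallel edges, restrict to the component of the source, and attach $\sqrt n$ pendant vertices. Polynomial bounds and high probability then refer to $n$. By keeping the best of $O(\log n)$ runs, we make Fact~\ref{fact:cut} return some $s$--$t$ cut always, and a $2$-approximate one with probability at least $1-n^{-10}$.

Let $\lambda$ be the power of two with $\log_2 n\le\lambda<2\log_2 n$. Our parameters are
\[
\eps=\lambda^{-\alpha_1},\quad \kappa=\lambda^{\alpha_2},\quad k=\kappa^4,\quad h=64\lambda k,\quad \xi=\frac{2^{-13}}{h},\quad \eta=\frac{\eps}{h},\quad \Delta=64\lambda .
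\]
The integer constants $2\le\alpha_1\le\alpha_2$ are chosen in Section~\ref{sec:implementation}. No constant hidden in Section~\ref{sec:analysis} depends on them.

A multigraph is \emph{normalized} if it has at most $n$ vertices and $n^2$ edges, it has no loops or isolated vertices, its lengths are multiples of $2^{-\lambda}$ in $[1/n,1]$, and its costs are integers in $[1,n^4]$. A \emph{dart} is an edge together with one of its endpoints, and it is located at that endpoint. We write $\deg(S)$ for the number of darts at the vertices of $S$, and $c(\partial S)$ for the cost of the edges leaving $S$. Distances without a subscript are taken in $G$.

\section{Analysis}
\label{sec:analysis}

This section defines one phase and proves its guarantees. Let $G=(V,E)$ be normalized, with $m$ edges. We measure costs in the unit that makes $\vol(G)=m$. A phase may \emph{abort}, in which case it removes nothing.

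\paragraph{Terminals.}
Give each dart a primary mark with probability $1/k$ and a secondary mark with probability $1/\kappa^2$, all independently. The set $T$ of \emph{terminals} consists of the vertices with a primary mark on some dart. The set $T'\supseteq T$ consists of the vertices with a mark of either kind. Let
\[
r(v)=\dist(v,T)\in[0,\infty],\qquad N(v)=\deg(\{u:\dist(u,v)<r(v)\}).
\]
For each $v$, list the darts of its component by distance from $v$, with a fixed rule for ties. The darts counted by $N(v)$ form a prefix with no primary mark. Therefore
\begin{equation}
\label{eq:sizes}
\expct{|T|}\le 2m/k,\qquad \expct{N(v)}\le k .
\end{equation}
Let $\Good$ be the event that in all of these lists:
\begin{itemize}\setlength{\itemsep}{0pt}
\item a prefix with no primary mark has fewer than $h$ darts;
\item a prefix with no secondary mark has fewer than $64\lambda\kappa^2$ darts;
\item a prefix with at most $h$ darts has at most $128\lambda\kappa^2$ secondary marks.
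\end{itemize}
In one list, each condition fails with probability at most $e^{-64\lambda}$, the last by a Chernoff bound. So $\Good$ fails with probability at most $n^{-60}$. Under $\Good$ we have $N(v)<h$, and hence
\begin{equation}
\label{eq:hops}
\text{fewer than $h$ vertices are at distance less than $r(v)$ from $v$.}
\end{equation}

For $Y=T$ and $Y=T'$, Lemma~\ref{lem:shallow} below computes a forest rooted at $Y$ and labels $L_Y$. The labels are $0$ on $Y$ and infinite off the forest. Along each forest edge they increase by at least its length, and under $\Good$ they satisfy $L_Y(v)\le 2\dist(v,Y)$. Let $q(v)$ be the root of $v$ in the forest of $T'$, let $t(v)$ be the root of $q(v)$ in the forest of $T$, and put
\[
a(v)=L_{T'}(v)+L_T(q(v)),\qquad V_0=\{v:a(v)\le16\eps\}.
\]
Here $a(v)=\infty$ if either root is undefined. Under $\Good$ we have $r(q(v))\le3r(v)$, so
\begin{equation}
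\label{eq:a}
r(v)\le a(v)\le 8r(v).
\end{equation}
In particular $V_0$ then contains all vertices with $r(v)\le2\eps$. The reason for the detour through $T'$ will appear in Lemma~\ref{lem:starsize}.

\paragraph{Small balls.}
For $v\in U\subseteq V_0\setminus T$, let $B_U(v,\rho)$ be the ball of radius $\rho$ around $v$ in $G[U]$, after every length is rounded up to a multiple of $\xi a(v)$. On a path with at most $h$ edges, this rounding adds at most $2^{-13}a(v)$.

We cover $V_0$ by balls in rounds $0,1,\dots,J$, where $J=64\lambda h$. Let $U_j$ be the set of vertices of $V_0$ not covered before round $j$. In round $0$ each terminal is the center of a ball containing only itself. In round $j\ge1$, each dart at a vertex $u\in U_j$ \emph{fires} with probability $1/h$. A firing dart creates the ball
\[
B_{U_j}(u,\rho),\qquad \rho=\frac{(1+X)\,a(u)}{128},
\]
where $X$ is the minimum of four uniform variables on $[0,1]$. All these choices are independent, and balls of the same round may overlap. If a vertex of $V_0$ is never covered, we abort. This has probability at most $ne^{-64\lambda}$.

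Order the balls of a round by a fixed order on the darts. For $v\in V_0$, let $\ctr(v)$ be the center of the first ball containing $v$, and put
\[
\tau(v)=t(\ctr(v)),\qquad b(v)=2a(\ctr(v)).
\]

\begin{lemma}
\label{lem:overlap}
Fix marks satisfying $\Good$, and let $v\in V_0$. The center of any ball containing $v$ is within distance $r(v)/7$ of $v$, and $b(v)\le19r(v)$. The expected number of balls containing $v$ is at most $2$.
\end{lemma}

\Proof
This is clear for terminals, so let $v\notin T$. If a ball centered at $u$ contains $v$, then (\ref{eq:a}) gives $\dist(u,v)\le r(u)/8\le(r(v)+\dist(u,v))/8$. Thus $\dist(u,v)\le r(v)/7$, and $2a(u)\le16\cdot\frac87r(v)\le19r(v)$.

Let $\mu_j(v)$ be the expected number of balls of round $j$ that contain $v$, given the earlier rounds. At most $N(v)<h$ darts can create such a ball, so $\mu_j(v)\le1$. The darts act independently, so round $j$ covers $v$ with conditional probability at least $1-e^{-\mu_j(v)}\ge\mu_j(v)/2$. At most one round covers $v$, which gives
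\begin{equation}
\label{eq:mu}
\expct{\textstyle\sum_j\mu_j(v)}\le2 .
\end{equation}
\QED

An edge is \emph{split in round $j$} if both its endpoints are in $U_j$ and some ball of round $j$ contains exactly one of them. This happens in at most one round. Fix in advance an endpoint $x_e$ of each edge $e$. If $e$ is split in a round $j\ge1$, its \emph{probe} is
\[
Q_e=B_{U_j}\bigl(x_e,\,2^{-12}a(x_e)\bigr),
\]
and otherwise $Q_e=\emptyset$. Probes are not counted among the covering balls. For an edge of $G[V_0]$ we also define
\[
s_e=a(x_e)+\ell_e,\qquad \omega_e=\ell_e/s_e+\xi .
\]
One should think of $s_e$ as the length to which $e$ is stretched when it is split. The second bound below is the tradeoff described in Section~\ref{sec:overview}.

\begin{lemma}
\label{lem:split}
Fix marks satisfying $\Good$. Every edge $e$ of $G[V_0]$ satisfies
\[
\prob{e\text{ is split}}=O(\lambda^2\kappa\,\omega_e),\qquad \expct{\deg(Q_e)}=O(N(x_e)\,\omega_e).
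\]
\end{lemma}

\Proof
Write $e=xy$ with $x=x_e$. If $\ell_e>r(x)/4$, then $\omega_e\ge1/33$. Both bounds then hold, because $\deg(Q_e)\le N(x)$. So assume $\ell_e\le r(x)/4$. Neither endpoint is a terminal, and $s_e\le9r(x)$.

Condition on the rounds before $j$, and suppose $x,y\in U_j$. Consider a dart at $u$ whose ball can contain $x$ or $y$. By Lemma~\ref{lem:overlap},
\[
\dist(u,x)\le\tfrac17\cdot\tfrac54r(x)+\tfrac14r(x)<\tfrac12r(x).
\]
So there are at most $N(x)$ such darts, and each has $a(u)\ge r(x)/2\ge s_e/18$. Let $d_1\le d_2$ be the rounded distances from $u$ to the two endpoints in $G[U_j]$. Then $d_2-d_1\le\ell_e+\xi a(u)$. The ball splits $e$ exactly when $d_1\le\rho<d_2$, and this confines $X$ to an interval of length $O(\omega_e)$.

We have $\prob{X\ge z}=(1-z)^4$ on $[0,1]$. Comparing $1-z$ with $1/\kappa$ shows that the density of $X$ satisfies
\[
4(1-z)^3\le4\kappa\prob{X\ge z}+4\kappa^{-3}.
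\]
So this dart splits $e$ with probability at most $O(\omega_e/h)\cdot(\kappa\prob{\rho\ge d_1}+\kappa^{-3})$. Summed over the darts, this is $O(\omega_e)\cdot(\kappa\mu_j(x)+\kappa\mu_j(y)+\kappa^{-3})$. The first bound follows from (\ref{eq:mu}) and $J=O(\lambda^2\kappa^4)$.

The density is also at most $4$, so round $j$ splits $e$ with conditional probability $O(N(x)\omega_e/h)$. If it does, the probe is $Q^j=B_{U_j}(x,2^{-12}a(x))$, which is determined by the earlier rounds. Each $u\in Q^j$ is joined to $x$ in $G[U_j]$ by a simple path of length at most $r(x)/512\le a(u)/256$. By (\ref{eq:hops}) this path has fewer than $h$ edges. Under the rounding used by $u$, its length is thus at most $a(u)/128$. So every dart in $Q^j$ covers $x$ if it fires, and $\deg(Q^j)\le h\mu_j(x)$. Therefore
\[
\expct{\deg(Q_e)}\le O(N(x)\omega_e)\cdot\expct{\textstyle\sum_j\mu_j(x)}=O(N(x)\omega_e).
\]
\QED

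A probe may have about $k$ vertices, but it sees only about $\sqrt k$ terminals.

\begin{lemma}
\label{lem:starsize}
Under $\Good$, the map $\tau$ takes $O(\lambda\kappa^2)$ values on each probe.
\end{lemma}

\Proof
Let $Q_e\ne\emptyset$ and $x=x_e$, and let $Y$ be the set of vertices within distance $r(x)/6$ of $x$. Each $z\in Q_e$ is within $r(x)/512$ of $x$, so $\ctr(z)\in Y$ by Lemma~\ref{lem:overlap}. Since $t(u)$ is determined by $q(u)$, it is enough to count the values of $q$ on $Y$.

If $Y$ misses $T'$, then $|Y|<64\lambda\kappa^2$. Otherwise each $u\in Y$ has $\dist(u,T')\le r(x)/3$, and so $\dist(x,q(u))\le\frac16r(x)+\frac23r(x)<r(x)$. Then $q(u)$ is not a terminal, and it carries a secondary mark among the first $h$ darts in the list of $x$. There are at most $128\lambda\kappa^2$ such marks.
\QED

\paragraph{Shortcuts.}
The \emph{patch} $P_t$ of a terminal $t$ is the union of three sets: the vertices with root $t$ and label at most $16\eps$ in the forest of $T$, the vertices $v\in V_0$ with $t(v)=t$, and the covering balls centered at those $v$. By following the two forests, each $v\in V_0$ reaches $t(v)$ by a walk in $P_{t(v)}$ of length at most $a(v)$. By first moving to the center of its ball, it reaches $\tau(v)$ by a walk in $P_{\tau(v)}$ of length at most $b(v)$. In the same way, every vertex of $P_t$ reaches $t$ within $P_t$ by a walk of length at most $20\eps$.

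For each terminal $t$ we create a new vertex $[t]$, called a \emph{hub}. Each split edge $e=xy$, with $x=x_e$, defines two sets of edges between hubs, which we call \emph{items}.
\begin{itemize}
\item The \emph{bridge} of $e$ is one edge from $[\tau(x)]$ to $[\tau(y)]$, of length $b(x)+\ell_e+b(y)$.
\item The \emph{star} of $e$ has an edge from $[t(x)]$ to $[\tau(z)]$, of length $2a(x)+b(z)$, for each $z\in Q_e$.
\end{itemize}
Within an item we discard loops and keep only the shortest of parallel edges. We sample the items independently: the star of $e$ with probability $\min\{1,c_es_e/k\}$, and its bridge with probability $\min\{1,\lambda c_es_e/k\}$. Before sampling, we also choose a \emph{spanner}. This is a set of $O(\lambda^2|T|)$ bridges that joins the ends of every bridge by a path at most $O(\lambda)$ times as long as that bridge (Lemma~\ref{lem:build}).

The graph $H$ has as its vertices $V$ and the hubs. Its edges are:
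\begin{enumerate}\setlength{\itemsep}{0pt}
\item the edges of $G$, with lengths rounded up to multiples of $\eta$ (so still at most $1$);
\item a \emph{link} of length $20\eps$ from $[t]$ to each vertex of $P_t$;
\item the \emph{shortcuts}, which are the edges of the spanner and of the sampled items.
\end{enumerate}

\begin{lemma}
\label{lem:lift}
Every edge of $H$ has length in $(0,2]$. If $[t]$ is read as $t$, the ends of the edge are joined by a walk in $G$ that is no longer than the edge, and each vertex of this walk is within $H$-distance $100\eps$ of an end of the edge.
\end{lemma}

\Proof
The upper bound on lengths follows from $a\le16\eps$ and $b\le32\eps$ on $V_0$. An edge of $G$ is its own walk, and a link uses a walk in its patch. The bridge of $xy$ uses the walk from $\tau(x)$ through $x$ and $y$ to $\tau(y)$. All vertices on these last two kinds of walks are linked to an end of the edge. A star edge uses a walk from $t(x)$ to $x$ in $P_{t(x)}$, then to $z$ in $Q_e$, then to $\tau(z)$ in $P_{\tau(z)}$. The whole star is in $H$, so each $z'\in Q_e$ is within $20\eps+64\eps$ of $[t(x)]$, by way of $[\tau(z')]$. Finally, shortcuts have positive length because they join distinct terminals.
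\QED

\paragraph{Shifts.}
Each $u\in V$ draws an independent shift $\delta_u$, the integer part of an exponential variable with mean $1$. We abort if some shift exceeds $\Delta$, which has probability at most $ne^{-\Delta}$. For a vertex $v$ of $H$, let
\[
f_u(v)=\Delta-\delta_u+\dist_H(u,v).
\]
Let $f_{(1)}(v)\le f_{(2)}(v)$ be the two smallest of these numbers over $u\in V$. Both are finite, and for $v\in V$ we have $0\le f_{(1)}(v)\le\Delta$ and $f_{(2)}(v)\le\Delta+1$. The \emph{score} of $v$ is
\[
g(v)=f_{(2)}(v)-f_{(1)}(v)-f_{(1)}(v)/\Delta .
\]
The last term makes the score increase strictly towards the best center, which we will need to absorb errors. Both $f_{(1)}$ and $f_{(2)}$ are $1$-Lipschitz in $H$, so $g$ is $3$-Lipschitz in $H$.

Call an item \emph{violated} if adding it to $H$ would change the function $g$. If an item is not violated, then $g$ changes across each of its edges by at most three times the length of that edge, whether or not the item was sampled. Define
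\[
Z=\sum_{e:\text{ star violated}}c_es_e\;+\;\lambda\sum_{e:\text{ bridge violated}}c_es_e .
\]

\begin{lemma}
\label{lem:sampling}
Given the marks, the balls, the spanner and the shifts, $\expct{Z}\le2k|T|$.
\end{lemma}

\Proof
Let $g_R$ be the score when the set of sampled items is $R$. We first show that at most $2|T|$ items $i\in R$ have $g_{R\setminus\{i\}}\ne g_R$.

At a vertex $v$, order the $u\in V$ by $f_u(v)$, breaking ties by index, and call the first two the leaders of $v$. For each leader $u\ne v$, select the last edge $yv$ of a shortest path from $u$ to $v$. Any $u'$ that precedes $u$ at $y$ also precedes it at $v$, so $u$ is a leader of $y$. By induction on distance, the selected edges contain a shortest path to each vertex from each of its leaders. Deleting unselected edges thus keeps the values of the leaders, and it cannot decrease other values. So it does not change $g$. A shortcut can only be selected by a hub, and each hub selects at most two edges. This proves the claim.

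Let $p_i$ be the probability of sampling item $i$. The event $g_{R\cup\{i\}}\ne g_{R\setminus\{i\}}$ is independent of whether $i\in R$, and it occurs whenever $i$ is violated. Hence
\[
\sum_ip_i\prob{i\text{ is violated}}\le\sum_i\prob{i\in R\text{ and }g_R\ne g_{R\setminus\{i\}}}\le2|T| .
\]
A violated item was not sampled, so it has $p_i<1$, and its term in $Z$ equals $kp_i$.
\QED

The score itself may jump across short edges of $G$. The next lemma, which is the heart of the analysis, shows that it is close to a function that varies little on average.

\begin{lemma}
\label{lem:smooth}
There is an absolute constant $C$ such that, under $\Good$, some function $\psi:V\to\mathbb{R}$ satisfies
\[
|\psi(v)-g(v)|\le C\eps\ \text{ for all }v,\qquad \sum_{e=xy\in E}c_e|\psi(x)-\psi(y)|=O(m+Z).
\]
\end{lemma}

\Proof
Let $g_0(v)=g([\tau(v)])$ for $v\in V_0$, and $g_0(v)=g(v)$ for other $v$. The links give $|g_0-g|\le60\eps$. Let $\bar r(v)=\min\{r(v),\eps\}$, a $1$-Lipschitz function on $G$. Call a split edge \emph{bad} if its star or its bridge is violated, and let $G^-$ be $G$ without the bad edges. By Lemma~\ref{lem:overlap},
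\begin{equation}
\label{eq:bridge}
\text{the bridge of a split edge $e=xy$ has length $O(r(x)+\ell_e)$.}
\end{equation}

\emph{Single edges.} We claim that each edge $e=xy$ of $G^-$ has
\begin{equation}
\label{eq:edge}
|g_0(x)-g_0(y)|=O(\bar r(x)+\ell_e).
\end{equation}
If $r(x)+\ell_e\ge\eps$, the left side is at most $3(\ell_e+\eta)+120\eps$, which is enough. Otherwise $x,y\in V_0$ and $\bar r(x)=r(x)$. If $e$ is not split, its endpoints lie in the same balls, and $g_0(x)=g_0(y)$. If it is split, its bridge is not violated, and (\ref{eq:bridge}) applies.

\emph{Short paths.} Next let $\pi$ be a simple path in $G^-$ from $v$ to $v'\ne v$, of length at most $2^{-14}\bar r(v)$. We claim that
\begin{equation}
\label{eq:short}
|g_0(v)-g_0(v')|=O(\bar r(v)).
\end{equation}
By (\ref{eq:hops}), $\pi$ has fewer than $h$ edges. If $r(v)\ge\eps$, then $\dist_H(v,v')\le\eps+h\eta=2\eps$, and the claim follows.

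Otherwise $\pi$ lies in $V_0\setminus T$. Let $j\ge1$ be the first round that covers one of its vertices, so that $\pi$ lies in $U_j$. If no edge of $\pi$ is split in round $j$, all its vertices lie in the same balls, and $g_0(v)=g_0(v')$. So suppose that an edge $e$ of $\pi$ is split in round $j$, and let $x=x_e$. Since $a(x)\ge r(x)\ge r(v)/2$, the path has length at most $2^{-13}a(x)$. After rounding, it has length at most $2^{-12}a(x)$. Hence $v,v'\in Q_e$. The star of $e$ thus joins $[t(x)]$ to both $[\tau(v)]$ and $[\tau(v')]$ within length $O(r(v))$. This star is not violated, and (\ref{eq:short}) follows.

\emph{All paths.} Take a shortest path in $G^-$ from $v$ to $v'$, of length $d$, and cut it into segments greedily. A segment starting at $u$ consists of the longest subpath of length at most $2^{-14}\bar r(u)$, followed by the next edge if there is one. A segment that includes this extra edge is longer than $2^{-14}\bar r(u)$. By (\ref{eq:edge}) and (\ref{eq:short}), $g_0$ changes across it by at most a constant times its length. Only the last segment can lack the extra edge, and there the change is $O(\bar r(u))=O(\bar r(v)+d)$. So for an absolute constant $C'$,
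\[
|g_0(v)-g_0(v')|\le C'\bigl(\dist_{G^-}(v,v')+\bar r(v)\bigr).
\]

Now define
\[
\psi(v)=\min_{v'\in V}\bigl(g_0(v')+C'\dist_{G^-}(v,v')\bigr).
\]
The last inequality gives $g_0(v)-C'\bar r(v)\le\psi(v)\le g_0(v)$, so we may take $C=C'+60$. The function $\psi$ is $C'$-Lipschitz on $G^-$, so the edges of $G^-$ contribute at most $C'm$ to the sum.

For a bad edge $e=xy$ we have $|\psi(x)-\psi(y)|\le|g_0(x)-g_0(y)|+O(s_e)$. By (\ref{eq:bridge}), this is $O(s_e)$ if the bridge of $e$ is not violated. If the bridge is violated, the spanner bounds it by $O(\lambda s_e)$. So the bad edges contribute $O(Z)$.
\QED

\paragraph{The cut.}
Let $\gamma=(C+306)\eps$. Since $\eps\le\lambda^{-2}$ and $n$ is large, $\gamma\le1/\Delta$. Algorithm~\ref{alg:phase} states the complete phase.

\begin{algo}[ht]
\textsc{Phase}

\underline{Input:} Normalized graph $G=(V,E)$.

\underline{Output:} Set $S^*\subseteq V$. The components of $G[S^*]$ become pieces.

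\begin{enumerate}\setlength{\itemsep}{0pt}
\item Build $H$ and draw the shifts. On an abort, return $\emptyset$.
\item Compute estimates $\hat g$ with $|\hat g(v)-g(v)|\le3\eps$ for all $v\in V$ (Lemma~\ref{lem:score}).
\item Draw $\theta$ uniformly from $[2,3]$, and form the subsets of $V$
\[
A^-=\{\hat g\le\theta-\gamma\},\qquad A^+=\{\hat g>\theta+\gamma\},\qquad K=\{\hat g>\theta+2\gamma\}.
\]
\item By Fact~\ref{fact:cut}, find $S$ with $A^+\subseteq S\subseteq V\setminus A^-$ that minimizes $c(\partial S)$ up to a factor $2$.
\item Apply Fact~\ref{fact:sssp} with $\nu=1$ to $G[S]$, with $K$ contracted to the source. Let $D$ be the resulting distances (infinite where $K$ cannot be reached).
\item Draw $\theta'$ uniformly from $[6,7]$, and return $S^*=\{v\in S:D(v)\le\theta'\}$.
\end{enumerate}
\caption{One Phase of the Decomposition}
\label{alg:phase}
\end{algo}

\begin{lemma}
\label{lem:diameter}
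For every outcome of the random choices, each component of $G[S^*]$ has diameter at most $2(\Delta+7)$.
\end{lemma}

\Proof
Every $v\in S$ has $f_{(2)}(v)-f_{(1)}(v)\ge g(v)>2-\gamma-3\eps>1$. So a unique vertex attains $f_{(1)}(v)$, and we call it the winner at $v$. If $x,y\in S$ were adjacent in $G$ and had different winners $u,u'$, we would get
\[
2<\bigl(f_{u'}(x)-f_u(x)\bigr)+\bigl(f_u(y)-f_{u'}(y)\bigr)\le2\dist_H(x,y)\le2 .
\]
So all vertices of a component of $G[S^*]$ have the same winner. The shortest path tree of step 5 joins each vertex of $S^*$ to $K$ by a path in $S^*$ of length at most $7$. It remains to join each $v\in K$ to its winner $u$ by a walk in $S^*$ of length at most $\Delta$.

Take a shortest path from $v$ to $u$ in $H$. Its length is at most $f_u(v)\le\Delta$. If $y$ is at distance $d$ from $v$ on this path, then $f_{(1)}(y)\le f_{(1)}(v)-d$ and $f_{(2)}(y)\ge f_{(2)}(v)-d$. Hence $g(y)\ge g(v)+d/\Delta$.

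Replace the edges of the path by their walks from Lemma~\ref{lem:lift}. Each vertex $x$ of the resulting walk is within $H$-distance $100\eps$ of such a $y$, and is reached from $v$ after length at most $d+2$. It satisfies
\[
\hat g(x)\ge\hat g(v)+d/\Delta-306\eps>\theta+\gamma+d/\Delta .
\]
So the whole walk lies in $A^+\subseteq S$. If $d\ge1$, then $x\in K$, because $\gamma\le1/\Delta$. If $d<1$, then $x$ is within distance $3$ of $v$ in $G[S]$, and $D(x)\le6$. In both cases $x\in S^*$.
\QED

\begin{lemma}
\label{lem:progress}
Each vertex belongs to $S^*$ with probability at least $1/200$, and $\expct{c(\partial S^*)}=O(\vol(G))$.
\end{lemma}

\Proof
The first claim uses memorylessness, as in~\cite{MPX13}. Fix $H$, a vertex $v\in V$, and a vertex $u\in V$ of its component. Given the other shifts, $u$ attains $f_{(1)}(v)$ exactly when $\delta_u\ge z$, for some real $z$. It beats all others by at least $5$ exactly when $\delta_u\ge z+5$. We have $\prob{\delta_u\ge z+5}\ge e^{-5}\prob{\delta_u\ge z}$. As $u$ varies, the events of the first kind cover all outcomes, and those of the second kind are disjoint. So $f_{(2)}(v)-f_{(1)}(v)\ge5$ with probability at least $e^{-5}>1/150$. Unless we abort, this gives $g(v)\ge4$ and $v\in K\subseteq S^*$.

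For the cost, suppose that $\Good$ holds and we do not abort. The function $\psi$ of Lemma~\ref{lem:smooth} does not depend on $\theta$, and $|\psi-\hat g|\le\gamma$. So $\{\psi>\theta\}$ is a candidate in step 4. It cuts an edge $xy$ with probability at most $|\psi(x)-\psi(y)|$, so its expected cost is $O(m+Z)$. By Lemma~\ref{lem:sampling} and (\ref{eq:sizes}), this averages to $O(m)$.

The outcomes in which $\Good$ or Fact~\ref{fact:cut} fails have probability at most $2n^{-10}$, and their cost is at most $\sum_ec_e\le nm$. Thus $\expct{c(\partial S)}=O(m)$. Finally, $D$ changes by at most $2\ell_e$ across an edge $e$ of $G[S]$, so step 6 adds at most $2m$ to the expected cost.
\QED

\section{Implementation and Parallelization}
\label{sec:implementation}

We keep the notation of Section~\ref{sec:analysis}. Every routine below has expected polylogarithmic depth, so the lemmas state only the work. In Lemmas~\ref{lem:shallow} to~\ref{lem:score} we omit an additive term $\sqrt n\log^{O(1)}n$, which covers padding and steps in which nothing happens.

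Our searches are versions of Dijkstra's algorithm in which labels come from a polylogarithmic number of values. Each value has a bucket of messages, and the buckets are processed in increasing order. An unlabelled vertex that receives messages from the current bucket accepts one of them, takes the current value as its label, and sends messages along its edges to later buckets. We group the messages by recipient and by bucket. Such a \emph{bucket search} has polylogarithmic depth, and its work is linear in the number of messages.

\begin{lemma}
\label{lem:shallow}
The forests and labels for $T$ and $T'$ can be computed in expected $O(m)$ work. Any collection of sets $B_{U_j}(v,\rho)$ with $\rho\le a(v)$, where the sets $U_j$ are already known, can be computed in expected work proportional to the sum of their degrees.
\end{lemma}

\Proof
For the forests, run a bucket search from $Y\in\{T,T'\}$, rounding the value of each message up to a number with $\log_2h+2$ significant bits. There are $O(h\lambda)$ such numbers between $1/n$ and $2n$, and we drop larger messages. Each rounding multiplies a value by at most $1+\frac1{2h}$. Under $\Good$, a shortest path from $v$ to $Y$ has at most $h$ edges by (\ref{eq:hops}). So $L_Y(v)\le(1+\frac1{2h})^h\dist(v,Y)\le2\dist(v,Y)$.

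For the second claim, run one bucket search per set, each in its own unit $\xi a(v)$, and advance them together for at most $1/\xi$ steps. A dictionary records which search has reached which vertex. Each covered vertex stores its round, so membership in $U_j$ is tested in constant time. A search scans only the darts of the set that it outputs.
\QED

\begin{lemma}
\label{lem:build}
The graph $H$ can be built in expected $O(m)$ work. Its number $M$ of hubs and shortcuts satisfies $\expct{M}=O(\lambda^3m/\kappa)$.
\end{lemma}

\Proof
A dart fires at most once, since firing covers its vertex. So we draw for each dart, in advance, the geometrically distributed round in which it would first fire. Round $j$ inspects only the darts assigned to it. Under $\Good$, Lemma~\ref{lem:overlap} bounds the expected total degree of the balls by $4m$. This pays for growing them, for finding $\tau$ and the split edges, and for listing the bridges and the links.

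For the spanner, divide the bridges into $O(\lambda)$ classes, within which lengths agree up to a factor $2$. Treat each class as a simple unweighted graph on the hubs. Apply Fact~\ref{fact:mpx}, keep a breadth first search tree of every piece, and repeat on the edges that were cut. The number of edges halves each time, so the expected work is $O(m)$ and each class yields $O(\lambda)$ forests. The ends of every bridge eventually lie in one piece, whose tree joins them by $O(\lambda)$ edges of the same class.

We compute $Q_e$ only if the star of $e$ is sampled. Let $p_e=\min\{1,c_es_e/k\}$. This number depends only on the marks, and
\begin{equation}
\label{eq:rate}
p_e\omega_e\le c_e\ell_e/k+\xi\le(c_e\ell_e+1)/k .
\end{equation}
Given marks satisfying $\Good$, Lemma~\ref{lem:split} bounds the expected work for the probes by
\[
O\Bigl(\sum_ep_e\omega_eN(x_e)\Bigr)=O\Bigl(\sum_e(c_e\ell_e+1)\frac{N(x_e)}{k}\Bigr).
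\]
By (\ref{eq:sizes}), this averages to $O(m)$ over the marks.

By Lemma~\ref{lem:split} and (\ref{eq:rate}), we sample $O(\lambda^2m/\kappa^3)$ stars in expectation, and at most $\lambda$ times as many bridges. Each star has $O(\lambda\kappa^2)$ edges by Lemma~\ref{lem:starsize}. The hubs and the spanner add $O(\lambda^2m/k)$ in expectation. This gives the bound on $M$.

If $\Good$ fails, there are still only $O(m)$ balls and probes. The work and $M$ are then at most $m^2\log^{O(1)}n$, which is negligible after multiplication by $n^{-60}$.
\QED

We next search $H$. It is too large for Fact~\ref{fact:sssp}, and its shortcuts may be too short for a bucket search, so we use each method on its own part. Any passage between the two parts uses a link. Thus the expensive method has to run only once per distance $\eps$, rather than once per bucket.

\begin{lemma}
\label{lem:search}
Let $H'$ be a subgraph of $H$ with start values $\iota(u)\in[0,\infty]$, and let
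\[
F(v)=\min_u\bigl(\iota(u)+\dist_{H'}(u,v)\bigr).
\]
For all $v$ with $F(v)\le2\Delta$, we can compute a source $\sigma(v)$ and a label $\hat F(v)$ such that
\[
\iota(\sigma(v))+\dist_{H'}(\sigma(v),v)\le\hat F(v)\le F(v)+\eps .
\]
The expected work is $O(|E(H)|)+M(\lambda/\eps)^{O(1)}$, where the exponent does not depend on $\alpha_1$ or $\alpha_2$.
\end{lemma}

\Proof
Let $\zeta=\eps^2/(4\Delta)$, and note that $\eta\le\zeta$. Round the start values up to multiples of $\eta$. Run a bucket search on the vertices of $V$, over the times $0,\eta,2\eta,\dots,3\Delta$, with their start values as initial messages. Every message carries its source. Each hub keeps the smallest \emph{offer} it has received, beginning with its start value. When a vertex of $V$ is labelled, it at once offers its label plus $20\eps$ to the hubs linked to it in $H'$.

At each time that is a multiple of $\eps$, we process the bucket and then do the following. Join a new source to the hubs by edges whose lengths are their finite offers. Apply Fact~\ref{fact:sssp} to these edges and the shortcuts of $H'$, with $\nu=\zeta/(3\Delta)$. (All lengths are multiples of $2^{-\lambda}$, so they scale to polynomially bounded integers.) Round the results up to multiples of $\eta$. This overestimates distances up to $3\Delta$ by at most $2\zeta$. Each unlabelled hub whose estimate is at most the current time takes that estimate as its label. It inherits the source of the offer at which its tree path begins. It then sends messages along its links, due at its label plus $20\eps$ or in the next bucket, whichever is later.

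Every label is at least the start value of its source plus the length of a walk from that source. This is the first inequality.

For the second, follow an optimal path to $v$. Rounding its start value loses at most $\eta$, and edges inside $V$ lose nothing. Consider a maximal run of consecutive hubs on the path. Its first hub gets an offer $z$, from the preceding vertex or from its own start value, no later than time $z$. Let $y$ be a hub at distance $d$ further along the run, and put $z'=z+d+2\zeta$. At the first multiple of $\eps$ that is at least $z'$, the estimate for $y$ is at most $z'$. If $y$ was labelled at an earlier multiple, its label is less than $z'$. In both cases $y$ has label at most $z'$ by time $z'+\eps$, and its messages are due by time $z'+20\eps$. So each run loses at most $2\zeta$.

Consecutive runs are separated by two links, so there are at most $1+\frac{2\Delta}{40\eps}\le\Delta/\eps$ runs. The total loss is at most $\eta+\eps/2\le\eps$, and all the times involved are below $3\Delta$.

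Each link and each edge inside $V$ is handled $O(1)$ times. There are $O(\Delta/\eps)$ calls to Fact~\ref{fact:sssp}, and sources are read off its trees by pointer jumping. This gives the bound on work.
\QED

\begin{lemma}
\label{lem:score}
Estimates $\hat g$ with $|\hat g-g|\le3\eps$ on $V$ can be computed by two calls to Lemma~\ref{lem:search} and $O(|E(H)|)$ further work.
\end{lemma}

\Proof
First search $H$ with $\iota(u)=\Delta-\delta_u$ on $V$, and $\iota=\infty$ on the hubs. For every vertex $v$ of $H$, this gives $\sigma(v)$ and $\hat f_1(v)$ with
\[
f_{\sigma(v)}(v)\le\hat f_1(v)\le f_{(1)}(v)+\eps .
\]
Let $f'(v)=\min_{u\ne\sigma(v)}f_u(v)$. If $\sigma(v)$ attains $f_{(1)}(v)$, then $f'(v)=f_{(2)}(v)$. If it does not, then $f'(v)=f_{(1)}(v)$ and $f_{(2)}(v)\le f_{\sigma(v)}(v)$. In both cases $f_{(2)}(v)-\eps\le f'(v)\le f_{(2)}(v)$.

For the second search, keep only the edges whose ends have the same $\sigma$. The start value of $x$ is the least of the following numbers:
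\begin{itemize}\setlength{\itemsep}{0pt}
\item $\Delta-\delta_x$, if $x\in V$ and $x\ne\sigma(x)$;
\item $\hat f_1(y)$ plus the length of $yx$, for each edge $yx$ of $H$ with $\sigma(y)\ne\sigma(x)$.
\end{itemize}
Let $F$ be the exact result of this search. Each candidate for $F(v)$ is at least $f_u(v)$ for some $u\ne\sigma(v)$, namely $u=x$ or $u=\sigma(y)$. So $F(v)\ge f'(v)$.

Conversely, let $u\ne\sigma(v)$ attain $f'(v)$, and take a shortest path from $u$ to $v$ in $H$. If $\sigma$ is constant on it, then $u\ne\sigma(u)$, and $F(v)\le f'(v)$. Otherwise let $y$ be its last vertex with $\sigma(y)\ne\sigma(v)$. Since $\hat f_1(y)\le f_u(y)+\eps$, the start value of the next vertex gives $F(v)\le f'(v)+\eps$.

Thus $F\le2\Delta$ on $V$, and the second search returns labels $\hat f_2$ with $f_{(2)}-\eps\le\hat f_2\le f_{(2)}+2\eps$. We take $\hat g=\hat f_2-(1+1/\Delta)\hat f_1$.
\QED

\Proofof{Theorem~\ref{thm:main}}
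We first bound the work of \textsc{Phase}. For step 4, contract $A^+$ and $A^-$ to the two ends of the cut problem. Drop the loops and the edges that join these two ends, since all candidates treat them alike. For step 5, drop the edges inside $K$. In both instances, each remaining edge has an endpoint $v$ with $|\hat g(v)-\theta|\le2\gamma$. As $\theta$ is drawn after $\hat g$ is computed, there are at most $8\gamma m=O(\eps m)$ such edges in expectation.

Choose $\alpha_1$ so that $1/\eps$ exceeds the polylogarithmic overheads of these two calls. Then choose $\alpha_2$ so that $\kappa/\lambda^3$ exceeds the factor $(\lambda/\eps)^{O(1)}$ of Lemma~\ref{lem:search}. By Lemmas~\ref{lem:build} to~\ref{lem:score}, a phase on $m$ edges now has expected work $O(m)+\sqrt n\log^{O(1)}n$ and polylogarithmic depth.

Next we normalize the input. If its volume is $0$, the components of the zero length edges are a valid output. Otherwise multiply all lengths by $\beta/C_0$, for a constant $C_0$ fixed below, and let $W$ be the new volume. We need diameter $O(\log n)$ and cost at most $C_0W$. Make the following changes.
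\begin{itemize}
\item Delete the edges longer than $1$. Their total cost is at most $W$.
\item Contract the components formed by the edges shorter than $1/n$, and delete loops. A simple path has fewer than $n$ such edges, so undoing this adds at most $1$ to the strong diameter of a piece.
\item Round the lengths up to multiples of $2^{-\lambda}$, and the costs up to positive multiples of $W/m$. The volume becomes at most $3W$. In units of $W/m$, the costs are integers in $[1,nm+1]$.
\end{itemize}

Now repeat the following until no vertices remain. Output the isolated vertices as pieces, run \textsc{Phase} on the rest, output the components of $G[S^*]$ as pieces, and delete $S^*$. By Lemma~\ref{lem:diameter}, all pieces have strong diameter $O(\log n)$.

By Lemma~\ref{lem:progress}, an edge survives $i$ phases with probability at most $(199/200)^i$. So in expectation there are $O(\log n)$ phases, their edge counts sum to $O(m)$, and their volumes sum to $O(W)$. The expected work is therefore $O(m+n)$, and the expected depth is polylogarithmic. By Lemma~\ref{lem:progress} again, the expected cost of all cut edges is $O(W)$, with an absolute constant. We choose $C_0$ so that it is at most $C_0W/2$.

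Finally, we compute the cost of the partition and start over if it exceeds $C_0W$. By Markov's inequality, the expected number of attempts is at most $2$. In the original units, the output has cost at most $\beta\vol(G)$ and strong diameter $O(\frac{\log n}{\beta})$.
\QED

\section{Conclusion / Remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} is optimal up to constant factors in its work and, in the worst case, in its tradeoff between diameter and cost. It removes the factor $1/\beta$ from the depth in the main theorem of~\cite{MPX13}, at the price of a larger power of $\log n$. It also extends that theorem to weighted graphs.

We were not able to obtain, within the same work and depth, a random partition that cuts each edge $e$ with probability $O(\beta\ell_e)$. The obstacle is Lemma~\ref{lem:sampling}, which bounds only a weighted sum of violation probabilities. An item that is rarely sampled may be violated almost always. A bound for each edge would seem to require all large distances to be preserved up to a constant. In the semi-streaming model, such an approximation needs $\Omega(\log n/\log\log n)$ passes~\cite{AHS25}. This suggests that one round of sampling is not enough, although it is not a lower bound for the PRAM.

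Two other questions remain. The first is whether the depth can be brought down to a small power of $\log n$, which would require replacing Facts~\ref{fact:sssp} and~\ref{fact:cut}. The second is whether linear work is possible without randomness.

\begin{thebibliography}{99}
\small

\bibitem{AKLPWWZ24}
A.~Agarwal, S.~Khanna, H.~Li, P.~Patil, C.~Wang, N.~White, and P.~Zhong.
Parallel approximate maximum flows in near-linear work and polylogarithmic depth.
In \emph{SODA}, 2024. arXiv:2402.14950.

\bibitem{AKPW95}
N.~Alon, R.~M. Karp, D.~Peleg, and D.~West.
A graph-theoretic game and its application to the $k$-server problem.
\emph{SIAM J. Comput.}, 24(1), 1995.

\bibitem{AHS25}
S.~Assadi, G.~Hoppenworth, and J.~Sundaresan.
Better bounds for semi-streaming single-source shortest paths.
arXiv:2507.17841, 2025.

\bibitem{Awe85}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 32(4), 1985.

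\bibitem{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem{BEL20}
R.~Becker, Y.~Emek, and C.~Lenzen.
Low diameter graph decompositions by approximate distance computations.
In \emph{ITCS}, 2020. arXiv:1909.09002.

\bibitem{BGKMPT11}
G.~E. Blelloch, A.~Gupta, I.~Koutis, G.~L. Miller, R.~Peng, and K.~Tangwongsan.
Near linear-work parallel SDD solvers, low-diameter decomposition, and low-stretch subgraphs.
In \emph{SPAA}, 2011.

\bibitem{CKR04}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
\emph{SIAM J. Comput.}, 34(2), 2004.

\bibitem{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{J. ACM}, 42(2), 1995.

\bibitem{DGHSW24}
J.~Dou, T.~G\"otte, H.~Hillebrandt, C.~Scheideler, and J.~Werthmann.
Distributed and parallel low-diameter decompositions for arbitrary and restricted graphs.
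arXiv:2411.19859, 2024.

\bibitem{EN16}
M.~Elkin and O.~Neiman.
Distributed strong diameter network decomposition.
In \emph{PODC}, 2016.

\bibitem{GVY96}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Approximate max-flow min-(multi)cut theorems and their applications.
\emph{SIAM J. Comput.}, 25(2), 1996.

\bibitem{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
\emph{Discrete Comput. Geom.}, 25(4), 2001.

\bibitem{Gaz91}
H.~Gazit.
An optimal randomized parallel algorithm for finding connected components in a graph.
\emph{SIAM J. Comput.}, 20(6), 1991.

\bibitem{GMV91}
J.~Gil, Y.~Matias, and U.~Vishkin.
Towards a theory of nearly constant time parallel algorithms.
In \emph{FOCS}, 1991.

\bibitem{GSSB15}
Y.~Gu, J.~Shun, Y.~Sun, and G.~E. Blelloch.
A top-down parallel semisort.
In \emph{SPAA}, 2015.

\bibitem{KKT95}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
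A randomized linear-time algorithm to find minimum spanning trees.
\emph{J. ACM}, 42(2), 1995.

\bibitem{KS97}
P.~N. Klein and S.~Subramanian.
A randomized parallel algorithm for single-source shortest paths.
\emph{J. Algorithms}, 25(2), 1997.

\bibitem{LR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms.
\emph{J. ACM}, 46(6), 1999.

\bibitem{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

\bibitem{McS34}
E.~J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40, 1934.

\bibitem{MPVX15}
G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu.
Improved parallel algorithms for spanners and hopsets.
In \emph{SPAA}, 2015. arXiv:1309.3545.

\bibitem{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013. arXiv:1307.3692.

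\bibitem{REGH22}
V.~Rozho\v{n}, M.~Elkin, C.~Grunau, and B.~Haeupler.
Deterministic low-diameter decompositions for weighted graphs and distributed and parallel applications.
In \emph{FOCS}, 2022. arXiv:2204.08254.

\bibitem{RHMGZ23}
V.~Rozho\v{n}, B.~Haeupler, A.~Martinsson, C.~Grunau, and G.~Zuzic.
Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances.
In \emph{STOC}, 2023. arXiv:2210.16351.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\end{thebibliography}

\end{document}
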